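\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\tB}{\tilde B}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}

\title[Nodal sets under small scale equidistribution]{A short proof of the nodal set bounds under small scale equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hezari's bounds on the nodal volume, the order of vanishing and the number of singular points of an eigenfunction that is equidistributed on small balls. All the bounds are derived from one monotone growth index. On surfaces the proof is self-contained, uses no Carleman estimates, and gives an explicit exponent slightly better than that of Logunov-Malinnikova. In higher dimensions the only result quoted beyond standard elliptic theory is the theorem of Logunov that defines the exponent in the statement.
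\end{abstract}

\maketitle

\section{Introduction}

Let $(X,g)$ be a smooth closed connected Riemannian manifold of dimension $n\ge2$, and let $\psi_\lambda$ be a real eigenfunction of the positive Laplacian $\Delta_g$ with eigenvalue $\lambda>0$. Hezari \cite{He} showed that if the $L^2$ mass of $\psi_\lambda$ is evenly spread at a small scale $r$, then several classical bounds on its zeros improve by powers of $r$. This article gives a simpler proof of his theorem.

We write $Z_{\psi_\lambda}$ for the nodal set, $\cH^{n-1}$ for Hausdorff measure, and $\nu_x(\psi_\lambda)$ for the order of vanishing at $x$.

\begin{theo}[\cite{He}, Theorem 1.1]\label{Main}
There is $r_0(g)>0$ with the following property. Suppose that $\lambda^{-1/2}\le r\le r_0(g)$ and that, for some constants $K_1,K_2>0$,
\begin{equation}\label{Hyp}
K_1r^n\le\int_{B_r(x)}|\psi_\lambda|^2\,dv_g\le K_2r^n\qquad\text{for all }x\in X.
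\end{equation}
If $n\ge3$, then
\begin{equation}\label{Volume}
\cH^{n-1}(Z_{\psi_\lambda})\le c_1r^{2\alpha-1}\lambda^\alpha.
\end{equation}
In every dimension, for all $x\in X$,
\begin{equation}\label{Order}
\nu_x(\psi_\lambda)\le c_2r\sqrt\lambda.
\end{equation}
If $n=2$, then
\begin{equation}\label{Length}
\cH^1(Z_{\psi_\lambda})\le c_3r^{\frac12-2\beta}\lambda^{\frac34-\beta},
\end{equation}
and, for all $x\in X$,
\begin{equation}\label{Singular}
\sum_{z\in Z_{\psi_\lambda}\cap B_{r^{1/2}\lambda^{-1/4}}(x)}\big(\nu_z(\psi_\lambda)-1\big)\le c_4r\sqrt\lambda.
\end{equation}
Here $\alpha=\alpha(n)>\frac12$ is the exponent of Logunov \cite{La}, $\beta\in(0,\frac14)$ is that of Logunov-Malinnikova \cite{LM}, and $c_1,\dots,c_4$ depend only on $(X,g)$, $K_1$ and $K_2$.
\end{theo}

We prove \eqref{Length} with $\beta=1/32000$. This implies it for the exponent of \cite{LM}; see Remark \ref{Beta}.

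\subsection{Main idea}
We measure growth by a single index $N(x,s)$, the frequency of the harmonic function $\psi_\lambda(x)e^{t\sqrt\lambda}$ on solid balls. It is monotone in $s$ and is defined by $L^2$ integrals. The hypothesis \eqref{Hyp} therefore gives at once
$$N(x,s)\le Cr\sqrt\lambda\qquad\text{for }s\le r.$$
This yields \eqref{Order} and, through Logunov's theorem, \eqref{Volume}.

On a surface, the logarithm of $q=|\nabla\psi_\lambda|^2+\frac\lambda2\psi_\lambda^2$ is subharmonic up to a quadratic term. Its Riesz mass bounds the number of singular points, and the integral of its gradient bounds the nodal length. One lemma estimates both by $N$. The gain $\beta$ appears because every ball contains a region of definite size where the index is halved, so the mean of $N(\cdot,s)$ decays like a power of $s$.

\subsection{Background on nodal sets}
Donnelly-Fefferman \cite{DF1} proved that $\nu_x(\psi_\lambda)\le C\sqrt\lambda$. On surfaces, Donnelly-Fefferman \cite{DF2} and Dong \cite{Dong} counted singular points and bounded the nodal length by $C\lambda^{3/4}$. The bounds $C\lambda^{3/4-\beta}$ for $n=2$ and $C\lambda^\alpha$ for $n\ge3$ are due to \cite{LM} and \cite{La}.

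A recent preprint \cite{OA1} obtains the sharp bound $C\sqrt\lambda$ on surfaces, which implies \eqref{Length}. Its much longer proof combines Carleman estimates, a multiscale packing argument and a theorem of Roy-Fortin \cite{RF}, and we do not use it. The companion preprint \cite{OA2} gives a five-dimensional example where $\alpha$ cannot be taken close to $\frac12$.

\subsection{Background on small scale quantum ergodicity}
In negative curvature, \eqref{Hyp} holds along a full density subsequence of any orthonormal eigenbasis with $r=(\log\lambda)^{-\kappa}$, for each $\kappa\in(0,\frac1{2n})$. This is due to Hezari-Rivi\`ere \cite{HeRi}; Han \cite{Han} proved it for $\kappa<\frac1{3n}$. For a quantum ergodic sequence, \eqref{Hyp} holds for each small fixed $r$ once $\lambda$ is large. The logarithmic and $o(1)$ improvements in \cite{He} are Theorem \ref{Main} applied in these two situations.

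\subsection{Some remarks}

\begin{rema}
The proof in \cite{He} has five inputs: a local doubling theorem from \cite{DF1} or \cite{Ma}; a local form of \cite{LM}, which rests on the Carleman and Calder\'on-Zygmund argument of \cite{DF2}; a refinement extracted from the proof in \cite{Dong}; a local form of the gradient estimate of \cite{SX}; and Logunov's theorem. We keep only the last, which is what defines $\alpha$, and use it only for \eqref{Volume}.
\end{rema}

\begin{rema}
The ideas we use have the following sources. Lifting to a harmonic function and applying the monotonicity of Garofalo-Lin \cite{GL} goes back to Lin \cite{Lin}; see also \cite{NPS,Ma}. The second proof of the doubling estimate in \cite{He} uses this method indirectly, through \cite{Ma}. Our computation on solid balls follows \cite[Section 3]{KL}. The function $q$, the inequality \eqref{DongIneq} and the length estimate \eqref{DongLength} are due to Dong \cite{Dong}. Lemma \ref{Mean} is an averaged form of the subdivision argument of \cite{LM}, with a linear recursion in place of the binomial count. The link between nodal length and mean growth appears in \cite{NPS,RF}. Our contribution is to run these arguments on one index, so that Dong's function replaces \cite{DF2} and serves for both \eqref{Length} and \eqref{Singular}.
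\end{rema}

\begin{rema}\label{Beta}
Apart from $c_3$, the right side of \eqref{Length} equals $\sqrt\lambda\,(r\sqrt\lambda)^{\frac12-2\beta}$. Since $r\sqrt\lambda\ge1$, the estimate for one $\beta$ implies it for all smaller ones. The exponent produced in \cite[Sections 4 and 5.2]{LM} is $\frac34\eta$, where $Y^{1-\eta}=Y-1+2^{-1/2}$ and $Y=(lKA)^3$ for integers $l,K\ge5$ and $A\ge1$. Thus $Y\ge25^3$, and that exponent is below $2\cdot10^{-6}<1/32000$.
\end{rema}

\section{Proofs of the upper bounds}

Put $\psi=\psi_\lambda$, $Z=Z_\psi$, $k=\sqrt\lambda$ and $\Delta=\dive\nabla=-\Delta_g$. Note that $kr\ge1$. Constants $C$ depend only on $(X,g)$, $K_1$ and $K_2$, and those implicit in $O(s^2)$ only on $(X,g)$. Every radius below is at most a dimensional multiple of $r$. We may therefore assume that all radii are small, and that $\lambda\ge1$, by choosing $r_0(g)$ small.

The function $H(x,t)=\psi(x)e^{kt}$ is harmonic on $X\times\R$. Denote geodesic balls in $X\times\R$ by $\tB_s(x,t)$, and define
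$$V(x,s)=\int_{\tB_s(x,0)}H^2,\qquad N(x,s)=\sup_{0<\sigma\le s}\frac{\sigma\,\partial_\sigma V(x,\sigma)}{V(x,\sigma)}.$$
By unique continuation $V>0$, and $N$ is nondecreasing in $s$ by definition. Moving the center to $(x,t)$ multiplies the integral by $e^{2kt}$, so ratios of integrals over concentric balls do not depend on $t$. We will use the interior estimate for harmonic functions \cite[Chapter 8]{GT}:
\begin{equation}\label{Interior}
\sup_{\tB_s}\big(H^2+s^2|\nabla H|^2\big)\le Cs^{-n-1}\int_{\tB_{2s}}H^2.
\end{equation}

The next two lemmas contain all the information on growth that we need.

\begin{lem}\label{Monotone}
For $0<\sigma<s$, with $s$ small in terms of $(X,g)$,
\begin{equation}\label{Growth}
\frac{10}{11}\,N(x,\sigma)\log\frac s\sigma\le\log\frac{V(x,s)}{V(x,\sigma)}\le N(x,s)\log\frac s\sigma.
\end{equation}
\end{lem}

\begin{proof}
Let $\rho$ be the distance to $(x,0)$ and $E=\frac12\nabla\rho^2$, so that $\nabla E=\mathrm{Id}+O(\rho^2)$. Integrals are over $\tB_s(x,0)$, and primes denote $\partial_s$. Set
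$$I=\int(s^2-\rho^2)|\nabla H|^2=2\int H\,\langle E,\nabla H\rangle>0.$$
The divergence theorem for $H^2E$ gives
$$sV'=(n+1+O(s^2))V+I.$$
Since $H$ is harmonic,
$$\dive\big(|\nabla H|^2E-2\langle E,\nabla H\rangle\nabla H\big)=(n-1+O(\rho^2))|\nabla H|^2.$$
Integrating against $s^2-\rho^2$, we find $2\int\rho^2|\nabla H|^2-4\int\langle E,\nabla H\rangle^2=(n-1+O(s^2))I$. Hence
$$sI'=2s^2\int|\nabla H|^2=(n+1+O(s^2))I+4\int\langle E,\nabla H\rangle^2.$$
By Cauchy-Schwarz $I^2\le4V\int\langle E,\nabla H\rangle^2$, so $s(\log(I/V))'\ge-O(s^2)$. It follows that $f(s)=sV'/V=n+1+I/V+O(s^2)$ satisfies $f(\sigma)\le\frac{11}{10}f(\tau)$ for all small $\sigma\le\tau$. Thus $\frac{10}{11}N(x,\sigma)\le f(\tau)\le N(x,s)$ for $\tau\in[\sigma,s]$. Now integrate against $d\tau/\tau$.
\end{proof}

\begin{lem}\label{Top}
Under \eqref{Hyp}, we have $N(x,s)\le Ck\max(r,s)$.
\end{lem}

\begin{proof}
By monotonicity we may assume $s\ge r$. The ball $\tB_{2s}(x,0)$ contains $B_r(x)\times[0,s]$. The ball $\tB_{4s}(x,0)$ lies in $B_{4s}(x)\times[-4s,4s]$, and $B_{4s}(x)$ is covered by $C(s/r)^n$ balls of radius $r$. So \eqref{Hyp} gives
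$$\frac{V(x,4s)}{V(x,2s)}\le C\,\frac{K_2}{K_1}\Big(\frac sr\Big)^ne^{8ks}\le e^{Cks},$$
because $1\le s/r\le ks$. By \eqref{Growth}, $N(x,s)\le N(x,2s)\le Cks$.
\end{proof}

\subsection{Proof of (\ref{Order}); the order of vanishing}
If $\psi$ vanishes at $x$ to order at least $m$, then $V(x,\sigma)/\sigma^{2m}$ stays bounded as $\sigma\to0$. On the other hand, \eqref{Growth} gives $V(x,\sigma)\ge(\sigma/r)^{N(x,r)}V(x,r)$. Hence $2m\le N(x,r)\le Ckr$. \qed

\subsection{Proof of (\ref{Volume}); the nodal volume for $n\ge3$}
The exponent $\alpha$ comes from the following theorem.

\begin{theo}[Logunov \cite{La}, Theorem 6.1]\label{Logunov}
Fix normal coordinates at a point $p$ of a smooth Riemannian manifold of dimension $n+1$. There are $R,C>0$, depending on the manifold and on $p$, and $\alpha=\alpha(n)>\frac12$, such that for every harmonic function $u$ and every coordinate cube $Q\subset B_R(p)$,
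$$\cH^n(\{u=0\}\cap Q)\le C(\diam Q)^n\Big(\sup_B\,\log_2\frac{\sup_{2B}|u|}{\sup_B|u|}\Big)^{2\alpha}.$$
Here $B$ ranges over Euclidean balls with center in $Q$ and radius less than $\diam Q$.
\end{theo}

Cover $X\times\{0\}$ by finitely many balls $B_{R/2}(p)$ with $p\in X\times\{0\}$. We take each $R$ so small that Euclidean and Riemannian distances on $B_{2R}(p)$ differ by a factor of at most $2$. Then $X$ is covered by $Cr^{-n}$ coordinate cubes $Q'$ of side $r$ such that Theorem \ref{Logunov} applies to $Q=Q'\times[0,r]$.

Let $B$ be a Euclidean ball with center $(y,t)\in Q$ and radius $s<\diam Q$. Then $\tB_{s/2}(y,t)\subset B$ and $2B\subset\tB_{4s}(y,t)$. By \eqref{Interior}, \eqref{Growth} and Lemma \ref{Top},
$$\frac{\sup_{2B}H^2}{\sup_BH^2}\le C\,\frac{V(y,8s)}{V(y,s/2)}\le C\,16^{N(y,8s)}\le e^{Ckr}.$$
Since $\{H=0\}=Z\times\R$, Theorem \ref{Logunov} gives $r\,\cH^{n-1}(Z\cap Q')\le Cr^n(kr)^{2\alpha}$. Summing over the cubes, we get $\cH^{n-1}(Z)\le Cr^{-1}(kr)^{2\alpha}$, which is \eqref{Volume}. \qed

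\subsection{Proof of (\ref{Singular}); singular points on surfaces}
From now on $n=2$ and
$$q=|\nabla\psi|^2+\tfrac\lambda2\psi^2.$$
The zeros of $q$ are the singular points of $Z$.

\begin{lem}\label{Local}
For $k^{-1}\le s\le r$ and $x\in X$,
$$\sum_{z\in Z\cap B_s(x)}\big(\nu_z(\psi)-1\big)+\frac1s\int_{B_s(x)}|\nabla\log q|\le C\big(N(x,20s)+\lambda s^2\big).$$
\end{lem}

\begin{proof}
Let $T=\nabla^2\psi+\frac\lambda2\psi g$, and let $K_g$ be the Gauss curvature. Differentiation and Bochner's formula give
$$\nabla q=2T\nabla\psi,\qquad\Delta q=2|T|^2+(2K_g-\lambda)|\nabla\psi|^2.$$
As $T$ is a symmetric traceless $2\times2$ matrix, $|\nabla q|^2=2|T|^2|\nabla\psi|^2\le2|T|^2q$. So for every $\epsilon>0$,
\begin{equation}\label{DongIneq}
\Delta\log(q+\epsilon)\ge\frac{(2K_g-\lambda)|\nabla\psi|^2}{q+\epsilon}\ge-C_0\lambda,\qquad C_0=1+2\max|K_g|.
\end{equation}

By compactness, $x$ is the origin of an isothermal coordinate $w$, defined on a ball of fixed radius, in which $g=e^{2\varphi}|dw|^2$ with $1\le e^\varphi\le2$. The discs $D_s=\{|w|<s\}$ satisfy $B_s(x)\subset D_s\subset B_{2s}(x)$. Letting $\epsilon\downarrow0$ in \eqref{DongIneq}, we see that
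$$v=\log q+C_0\lambda|w|^2$$
is subharmonic.

We first bound the growth of $v$. At $t=0$ we have $q\le|\nabla H|^2$, so \eqref{Interior} gives $\sup_{B_{10s}(x)}q\le Cs^{-5}V(x,20s)$. Also $V(x,s)\le Cs^3e^{2ks}\lambda^{-1}\sup_{B_s(x)}q$. Using \eqref{Growth} and $1\le ks\le\lambda s^2$, we obtain
$$A:=\sup_{D_{5s}}v-\sup_{D_s}v\le C\big(N(x,20s)+\lambda s^2\big).$$

The rest is classical potential theory \cite[Chapters 2 and 3]{Ra}. Subtract a constant so that $\sup_{D_{5s}}v=0$, and choose $w_0\in\overline{D_s}$ with $v(w_0)=-A$. The disc of radius $4s$ about $w_0$ lies between $D_{3s}$ and $D_{5s}$, so the submean inequality gives $\int_{D_{3s}}|v|\le Cs^2A$. Let $\mu\ge0$ be the Euclidean distributional Laplacian of $v$. Testing it against a cutoff supported in $D_{3s}$ gives $\mu(D_{2s})\le CA$. On $D_{2s}$ write
$$v=h+U,\qquad U(w)=\frac1{2\pi}\int_{D_{2s}}\log\frac{|w-\zeta|}s\,d\mu(\zeta),$$
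with $h$ harmonic. By Fubini, $\int_{D_{2s}}(|U|+s|\nabla U|)\le Cs^2A$. Hence $\int_{D_{2s}}|h|\le Cs^2A$, and so $|\nabla h|\le CA/s$ on $D_s$. This proves
$$\int_{D_s}|\nabla\log q|\le Cs(A+\lambda s^2).$$
Finally, near a zero $z$ of order $\nu$ we have $v\le2(\nu-1)\log|w-z|+O(1)$, which forces $\mu(\{z\})\ge4\pi(\nu-1)$. The sum in the lemma is therefore at most $\mu(D_s)/4\pi\le CA$.
\end{proof}

Take $s=r^{1/2}\lambda^{-1/4}$, which lies in $[k^{-1},r]$. Then $\lambda s^2=kr$, and $N(x,20s)\le Ckr$ by Lemma \ref{Top}. So Lemma \ref{Local} gives \eqref{Singular}. In particular, $q$ has finitely many zeros. \qed

\subsection{Proof of (\ref{Length}); the nodal length on surfaces}
We first show that the index decays on average.

\begin{lem}\label{Mean}
Let $\delta=1/4000$. For $0<s\le20r$,
$$\int_XN(x,s)\,dv_g(x)\le C\big(1+kr\,(s/r)^\delta\big).$$
\end{lem}

\begin{proof}
Set $N^*(x,s)=\sup_{y\in B_s(x)}N(y,s)$ and $a(s)=\int_XN^*(x,s)\,dv_g(x)$. The function $a$ is nondecreasing, and $a(20r)\le Ckr$ by Lemma \ref{Top}. By iteration, it is enough to prove
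\begin{equation}\label{Recursion}
a(s)\le30^{-\delta}a(30s)+C\qquad\text{whenever }30s\le20r.
\end{equation}

Fix $x$ and put $P=N^*(x,30s)$. Clearly $N^*(\cdot,s)\le P$ on $B_{23s}(x)$. Cover $\tB_{22s}(x,0)$ by a bounded number of balls of radius $s$ centered in it. The integral of $H^2$ over one of them, say $\tB_s(z,t)$, is at least $V(x,22s)/C$. For every $y\in B_{2s}(z)$,
$$\tB_s(z,t)\subset\tB_{3s}(y,t)\subset\tB_{6s}(y,t)\subset\tB_{30s}(x,0).$$
The two inequalities in \eqref{Growth} therefore give
$$\frac{10\log2}{11}\,N(y,3s)\le\log\frac{V(y,6s)}{V(y,3s)}\le\log\frac{V(x,30s)}{V(x,22s)}+C\le P\log\frac{15}{11}+C.$$
Since $\frac{10}{11}\log2>0.63$ and $\log\frac{15}{11}<0.311$, we conclude that $N^*(\cdot,s)\le P/2+C$ on the ball $B_s(z)\subset B_{23s}(x)$.

A ball of radius $s$ has area $\pi s^2(1+O(s^2))$, and $23^2=529$. Hence
$$\frac1{\pi s^2}\int_{B_{23s}(x)}N^*(y,s)\,dv_g(y)\le\big(529-\tfrac12+O(s^2)\big)N^*(x,30s)+C.$$
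Integrate in $x$. By Fubini the left side becomes $(529+O(s^2))\,a(s)$, so
$$a(s)\le\big(1-\tfrac1{1058}+O(s^2)\big)\,a(30s)+C.$$
As $1-\frac1{1058}<1-\delta\log30\le30^{-\delta}$, this is \eqref{Recursion} when $r_0(g)$ is small.
\end{proof}

Next we bound the length in terms of $q$. The smooth vector field $W=\nabla\psi/\sqrt{q+\epsilon}$ satisfies $|\dive W|\le\sqrt{2\lambda}+\frac12|\nabla\log q|$ almost everywhere. Integrate $\dive W$ against $\max(-1,\min(1,\psi/\tau))$, where $\tau>0$, and let $\epsilon\downarrow0$. This gives
$$\frac1\tau\int_{\{|\psi|<\tau\}}\frac{|\nabla\psi|^2}{\sqrt q}\le\int_X\big(\sqrt{2\lambda}+\tfrac12|\nabla\log q|\big).$$
Away from the finitely many zeros of $q$, the set $Z$ is a regular level curve on which $|\nabla\psi|=\sqrt q$. Letting $\tau\downarrow0$ and using the coarea formula, we get
\begin{equation}\label{DongLength}
2\cH^1(Z)\le\int_X\big(\sqrt{2\lambda}+\tfrac12|\nabla\log q|\big).
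\end{equation}

Let $k^{-1}\le s\le r$. We integrate Lemma \ref{Local} over $x\in X$ and insert the result in \eqref{DongLength}. Since $s^{-1}\le k\le\lambda s$, Lemma \ref{Mean} yields
$$\cH^1(Z)\le C\Big(\lambda s+\frac1s\int_XN(x,20s)\,dv_g(x)\Big)\le C\Big(\lambda s+k\,(r/s)^{1-\delta}\Big).$$
Choose $s=k^{-1}(kr)^\gamma$ with $\gamma=\frac12-\frac\delta4$. Then $\lambda s=k(kr)^\gamma$ and $r/s=(kr)^{1-\gamma}$. Because $(1-\gamma)(1-\delta)\le\gamma$, we arrive at
$$\cH^1(Z)\le Ck(kr)^{\frac12-\frac\delta4}=Cr^{\frac12-2\beta}\lambda^{\frac34-\beta},\qquad\beta=\frac\delta8=\frac1{32000}.$$
In view of Remark \ref{Beta}, this proves \eqref{Length} and completes the proof of Theorem \ref{Main}. \qed

\end{document}
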